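# Convergent collocation for the Hammerstein equations of sparse random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectra of sparse random graphs are encoded in nonlinear integral equations with Bessel kernels. Laguerre collocation has been found to solve them accurately at large mean degree, but it has no error bound and it deteriorates at small mean degree. We prove that, after a change of basis, collocation converges at every mean degree and every energy, arbitrarily close to the real axis. At distance $\eta$ from the axis, $1/\eta$ basis functions suffice up to logarithms, and fewer do not. The error is stretched-exponentially small, and plain iteration from zero finds the physical root. The results cover adjacency matrices, ordinary Laplacians and normalized Laplacians, for all degree distributions with exponential tails.

## 1 Introduction

Diffusion on networks, vibrations of disordered solids and quantum transport on random lattices all lead to large random matrices with a bounded average number of nonzero entries per row. The eigenvalue distributions of such matrices are rarely known in closed form. Already for the Erdős–Rényi graph of mean degree $c$, the adjacency spectrum has a dense set of atoms [1], and it also has an absolutely continuous part exactly when $c>1$ [2].

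Since the work of Rodgers and Bray [3] and of Mirlin and Fyodorov [4], these distributions have been described by Hammerstein equations. The ones considered here are

$$
f(\rho)=(Tf)(\rho)\equiv e^{-\zeta\rho}\,W\!\left(e^{-\kappa\rho}\,[1-Kf(\rho)]\right),\qquad
Kf(\rho)\equiv\rho\int_0^\infty d\rho'\,\frac{J_1(2\sqrt{\rho\rho'})}{\sqrt{\rho\rho'}}\,f(\rho'). \tag{1}
$$

The function $W$ describes the degrees, while $\zeta$ and $\kappa$ specify the matrix and the spectral parameter $z=\lambda-i\eta$. Rigorous derivations are given in [5, 6]. The contraction argument of [6] works for $\eta>\sqrt c$, and smaller $\eta$ is reached there by analyticity, which gives no control over a discretization.

In practice, one often bypasses (1) by population dynamics [7], a sampling method whose convergence has been studied in [8]. Moment recursions [5, 9] give another route to the averaged spectral measure. Akara-pipattana and Evnin [10] solved (1) directly, using Kumar–Sloan collocation [11] with Laguerre polynomials, and their scheme is also the one presented in the recent review [12]. They report essentially exact results for $c\gtrsim15$ and good ones down to $c\approx8$, or $c\approx4$ for Laplacians. They leave open the convergence of the method, small $c$, energies outside the main support, spurious roots and the treatment of sharp peaks. The general theory of collocation [13] does not settle these questions, since it is local and assumes an invertible linearization.

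Our purpose is to give a collocation scheme for (1) that provably works for all $c>0$ and all $\lambda$. With $J$ basis functions, its error is at most

$$
\exp[-\sigma(\eta J)^{\alpha}]\qquad\text{as soon as}\qquad J\ge C\eta^{-1}\log^{1/\alpha}(2/\eta).
$$

Here $\alpha=1/2$ for adjacency matrices and normalized Laplacians, and $\alpha=1/3$ for ordinary Laplacians. No root search is needed. Letting $\eta$ decrease with $J$ recovers both the density of the absolutely continuous part and the weight of every $\delta$-peak. We also show that the threshold for $J$ is optimal up to logarithms, that $\alpha=1/2$ cannot be increased, and that the expansion used in the main text of [10] diverges near the real axis for every $c$.

The collocation framework is that of [10, 11], and our basis belongs to the two-parameter family recorded in Appendix A of [10]. Its relation to a Möbius map is classical in Laplace inversion [14]. The main new ingredients are two weighted norms between which interpolation is nearly exact, and a stability bound for (1) that grows only polynomially in $1/\eta$. The latter is an averaged Combes–Thomas estimate [15], obtained from the familiar conservation of current on trees [16].

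In section 2, we recall how (1) arises. In section 3, we describe the algorithm and prove its convergence. In section 4, we extract the spectra. We close with the remaining questions, and the appendices treat divergence and optimality.

## 2 One integral equation for three spectral problems

Let $W_0$ be the generating function of the limiting degree distribution. We assume that it has mean $\bar d>0$ and radius of convergence $R>1$. Put

$$
W(y)=W_0'(y)/\bar d=\sum_d P_d\,y^d,\qquad c=W'(1).
$$

For Erdős–Rényi graphs, $W=W_0=e^{c(y-1)}$ and $\bar d=c$.

We consider graph sequences with uniformly integrable degrees in which the neighborhoods of two uniform vertices converge to two independent Galton–Watson trees. The root has offspring law $W_0$, and the other vertices have offspring law $W$. Erdős–Rényi graphs and the configuration model are of this kind [6].

Let $\mathbf A$ be the adjacency matrix and $\mathbf D$ the degree matrix. The Laplacians are $\mathbf L=\mathbf D-\mathbf A$ and $\mathcal L=\mathbf D^{-1/2}\mathbf L\mathbf D^{-1/2}$, with $\mathcal L=0$ on isolated vertices. For the limiting eigenvalue distribution $\mu$ of any of these matrices, define

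$$
G(z)=\int\frac{\mu(d\lambda')}{i(z-\lambda')},\qquad z=\lambda-i\eta .
$$

Then $\pi^{-1}\operatorname{Re}G$ is $\mu$ convolved with a Cauchy kernel of width $\eta$.

All three problems lead to the recursion

$$
S\overset{\rm law}{=}\zeta+\sum_{l=1}^{d}\Big(\kappa+\frac1{S_l}\Big),\qquad \operatorname{Re}S\ge\eta, \tag{2}
$$

where $d$ has law $(P_d)$ and the $S_l$ are independent copies of $S$. The parameters are as follows, together with two exponents needed later.

| matrix | $\zeta$ | $\kappa$ | $m$ | $\alpha=m/(m+1)$ |
|---|---|---|---|---|
| $\mathbf A$ | $iz$ | $0$ | $1$ | $1/2$ |
| $\mathbf L$ | $i(z-1)$ | $-i$ | $1/2$ | $1/3$ |
| $\mathcal L$ | $i(z-1)$ | $\zeta$ | $1$ | $1/2$ |

For $\mathbf A$ and $\mathbf L$, we use Theorem 2 of [6], whose variable $Y(-z)$ is our $i/S$. It states that (2) has a solution for which the empirical version of $G$ converges in $L^1$ to

$$
G(z)=\mathbb E\Big[iz+\sum_{l=1}^{d_0}(\kappa+1/S_l)\Big]^{-1}, \tag{3}
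$$

where $d_0$ has generating function $W_0$.

For $\mathcal L$, the diagonal entries of powers are bounded local functions of the graph. The empirical moments therefore converge in probability to those of the bounded operator on the tree. Let $\mathbf P_x$ be the compression of $\mathbf D^{-1/2}\mathbf A\mathbf D^{-1/2}$ to the subtree of a non-root vertex $x$, and set $S_x=\deg(x)/(\zeta+i\mathbf P_x)^{-1}_{xx}$.

The Schur complement formula gives $S_x=\zeta\deg(x)+\sum_y1/S_y$, summed over the children of $x$, which is (2). At a non-isolated root, it gives the resolvent entry $d_0/\sum_{l\le d_0}(\zeta+1/S_l)$. Averaging, with $S'$ an independent copy of $S$,

$$
G(z)=\frac{W_0(0)}{iz}+\bar d\;\mathbb E\,\frac1{S+1/S'} . \tag{4}
$$

Now write $e_s(\rho)=e^{-s\rho}$. Integrating the Bessel series term by term gives

$$
Ke_s=1-e_{1/s},\qquad \operatorname{Re}s>0. \tag{5}
$$

By (2) and (5), the function $f_*=\mathbb E\,e_S$ solves (1). For Erdős–Rényi graphs, the substitution $f=e^{ig-\zeta\rho}$ turns (1) into the three equations studied in [10].

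## 3 Handling the equation by collocation

### 3.1 The algorithm

Fix any $b>1$ and use the basis

$$
\ell_j(\rho)=L_j(2b\rho)\,e^{-b\rho}.
$$

The envelope decays at half the rate that appears inside the polynomial, whereas in the main text of [10] the two rates are equal. Appendix A shows why this matters. The $\ell_j$ are orthogonal in $L^2(d\rho)$ with squared norm $1/2b$, and they obey $|\ell_j|\le1$ by [17, (7.21.3)].

The Laguerre generating function reads

$$
e_s=(1-t)\sum_{j\ge0}t^j\ell_j,\qquad t=\frac{s-b}{s+b}. \tag{6}
$$

Replacing $(s,b)$ by $(1/s,1/b)$ changes $t$ to $-t$. Comparing powers of $t$ in (5) then gives

$$
K\ell_j=1-(-1)^j\hat\ell_j-2\sum_{n<j}(-1)^n\hat\ell_n,\qquad \hat\ell_n(\rho)=L_n(2\rho/b)\,e^{-\rho/b}.
$$

Let $x_1,\dots,x_J$ be the zeros of $L_J$, let $\omega_ke^{-x_k}$ be the Gauss–Laguerre weights, and put $\rho_k=x_k/2b$. Since Gauss quadrature is exact up to degree $2J-1$, interpolation at the points $\rho_k$ is given by

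$$
I_Jf=\sum_{j<J}\ell_j\sum_k\omega_k\,\ell_j(\rho_k)f(\rho_k).
$$

The collocation problem is $f=I_JTf$. We solve it by iterating $f^{(n+1)}=I_JTf^{(n)}$ from $f^{(0)}=0$. For $f^{(n)}=\sum_{j<J}\beta_j^{(n)}\ell_j$, this reads

$$
\beta^{(n+1)}_j=\sum_{k=1}^J\omega_k\,\ell_j(\rho_k)\,e^{-\zeta\rho_k}\,
W\!\Big(e^{-\kappa\rho_k}\Big[1-\sum_{l<J}(K\ell_l)(\rho_k)\,\beta^{(n)}_l\Big]\Big),\qquad \beta^{(0)}=0. \tag{7}
$$

Each step takes two matrix-vector products and $J$ evaluations of $W$. The two matrices depend only on $J$ and $b$.

### 3.2 Norms and the convergence theorem

Fix $Z\ge1$, and assume from now on that $0<\eta\le1$ and $|\zeta|\le Z$. The letters $C$ and $\sigma$ denote large and small positive constants that depend only on $W$, $b$ and $Z$. Choose $\theta,r_0\in(0,1]$ such that

$$
e^{\theta Z^2}(e^\theta+4r_0)<R. \tag{8}
$$

On the half-plane $\mathbb H=\{\operatorname{Re}s>0\}$, define

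$$
h(s)=\frac{|s+b|^2}{\operatorname{Re}s},\qquad
w(s)=e^{\theta(\eta/\operatorname{Re}s)^m},\qquad
v(s)=e^{\theta(\eta h(s))^m}\ge w(s).
$$

For functions of the form $f=\int_{\mathbb H}e_s\,\nu(ds)$ with $\nu$ a complex measure, put

$$
\|f\|=\inf_\nu\int w\,d|\nu|,\qquad \|f\|_+=\inf_\nu\int v\,d|\nu|,
$$

where the infimum runs over all representations of $f$. These norms define Banach spaces $\mathcal B\supset\mathcal B_+$, being quotients of weighted spaces of measures by closed subspaces. Using $\eta/\operatorname{Re}s\le Cw(s)$, Fubini's theorem and (5), we have

$$
\sup|f|\le\|f\|,\quad \sup|Kf|\le2\|f\|,\quad \|f\|_{L^1}\le C\eta^{-1}\|f\|,\quad \|f\|_{L^2}\le C\eta^{-1/2}\|f\|. \tag{9}
$$

The map $s\mapsto e_s$ is holomorphic into $\mathcal B$, because Cauchy's formula supplies representing measures for its Taylor coefficients. Cauchy's estimate on circles of radius $\eta/2$ gives

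$$
\|e_s-e_{s'}\|\le C\eta^{-1}|s-s'|\qquad\text{for }\operatorname{Re}s,\ \operatorname{Re}s'\ge\eta. \tag{10}
$$

The physically admissible functions form the set

$$
\mathcal P=\big\{\mathbb E\,e_X:\ X\text{ a random element of }\{\operatorname{Re}s\ge\eta\}\cup\{\infty\}\big\},
$$

with the conventions $e_\infty=0$, $1/\infty=0$ and $w(\infty)=1$. This set is convex, lies in the ball of radius $e^\theta$, and contains $0$ and $f_*$. By (5), it is mapped into itself by $T$. Finally, put $a=1/(2\sqrt{1+c})$.

**Theorem 1.** *The function $f_*$ is the only solution of (1) in $\mathcal P$. There are $C,\sigma>0$ such that the following statements hold whenever $J\ge C\eta^{-1}\log^{1/\alpha}(2/\eta)$.*

1. *The problem $f=I_JTf$ has exactly one solution $f_J$ within distance $\eta^{17}/C$ of $\mathcal P$.*
2. *This solution satisfies $\|f_J-f_*\|\le e^{-\sigma(\eta J)^\alpha}$.*
3. *The iteration (7) is well defined, and $\|f^{(n)}-f_J\|\le C\eta^{-8}e^{-a\eta n/2}$ for all $n$.*

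The proof rests on three lemmas. The first says that $T$ maps the weaker space into the stronger one.

**Lemma 1.** *Within distance $r_0$ of $\mathcal P$, the map $T:\mathcal B\to\mathcal B_+$ is holomorphic. It is bounded there, together with its first two derivatives, by a constant $C_0\ge1$ independent of $\eta$.*

*Proof.* Let $s=\zeta+\sum_{l=1}^d(\kappa+1/s_l)$ with $s_l\in\mathbb H\cup\{\infty\}$, and let $B=|\zeta+b|$. We claim that

$$
(\eta h(s))^m\le B^{2m}+\sum_{l=1}^d\Big[|\kappa|^{2m}+(\eta/\operatorname{Re}s_l)^m\Big]. \tag{11}
$$

We use the Cauchy–Schwarz inequality $(\sum X_l)^2/\sum Y_l\le\sum X_l^2/Y_l$ and the identity $|1/s_l|^2/\operatorname{Re}(1/s_l)=1/\operatorname{Re}s_l$. If $\kappa=0$ or $\kappa=\zeta$, they give

$$
h(s)\le B^2/\eta+d|\kappa|^2/\eta+\sum_l1/\operatorname{Re}s_l,
$$

which is (11) with $m=1$. If $\kappa=-i$, they give

$$
h(s)\le(B+d)^2/\eta+\sum_l1/\operatorname{Re}s_l,
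$$

and taking square roots yields (11) with $m=1/2$.

Let $f=f_0+\varphi$, where $f_0\in\mathcal P$ is represented by a probability law $\nu_0$ and $\varphi$ by a measure $\nu$. Put $\bar\nu=\nu-\nu(\mathbb H)\delta_\infty$. By (5), $1-Kf=\int e_{1/s}\,(\nu_0+\bar\nu)(ds)$, so

$$
Tf=\sum_dP_d\int e_{\zeta+\sum_l(\kappa+1/s_l)}\prod_{l=1}^d(\nu_0+\bar\nu)(ds_l). \tag{12}
$$

By (11), the $d$th term is a continuous polynomial in $\varphi$ with values in $\mathcal B_+$. Its norm is at most $e^{\theta B^{2m}}P_d\,[e^{\theta Z^2}(e^\theta+2\|\varphi\|)]^d$. By (8), the series converges uniformly for $\|\varphi\|\le2r_0$. Cauchy's estimates bound the derivatives for $\|\varphi\|\le r_0$. ∎

### 3.3 The interpolation error

**Lemma 2.** *For $f\in\mathcal B_+$ and $J\ge1$,*

$$
\|f-I_Jf\|\le\varepsilon_J\|f\|_+,\qquad \varepsilon_J=C\eta^{-4}e^{-\sigma(\eta J)^\alpha}.
$$

*Proof.* Define $\Phi(y)=\inf_{x>0}(y/x+\theta x^m)$, which is a positive constant times $y^\alpha$. We compare the decay of the Laguerre coefficients with the growth of $\|\ell_j\|$.

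By (6), the coefficients of $f$ are $\beta_j=\int(1-t)t^j\,d\nu$. Since $|t|^2=1-4b/h(s)$, we have $|t|^j\le e^{-2bj/h(s)}$. Taking $x=\eta h(s)$ in the definition of $\Phi$ gives

$$
|\beta_j|\le2e^{-\Phi(2b\eta j)}\|f\|_+ . \tag{13}
$$

Inverting (6) on the circle $|t|=e^{-\tau}$ gives

$$
\ell_j=\frac1{2\pi i}\oint\frac{e_{s(t)}\,dt}{(1-t)\,t^{j+1}}.
$$

On this circle, $\operatorname{Re}s\ge b\tanh(\tau/2)$, so $\eta/\operatorname{Re}s\le1+x$ with $x=2\eta/(b\tau)$. Hence

$$
\|\ell_j\|\le e^\theta(1+1/\tau)\exp\!\Big[\frac{2\eta j}{bx}+\theta x^m\Big].
$$

For $j\ge1$, the minimizer of the exponent satisfies $x\le C(1+\eta j)$. For $j=0$, we have $\|\ell_0\|\le e^\theta$ directly. Thus

$$
\|\ell_j\|\le M_j\equiv C(j+\eta^{-1})\,e^{\Phi(2\eta j/b)}. \tag{14}
$$

Next we bound the quadrature weights. The nodes are the eigenvalues of the $J\times J$ Jacobi matrix with diagonal entries $2j+1$ and off-diagonal entries $j+1$, so $x_k<4J$ by Gershgorin's theorem. Gauss quadrature underestimates the integral of a function whose $2J$th derivative is positive. Applying this to $e^{(1-1/4J)x}$ gives $\sum_k\omega_ke^{-x_k/4J}\le4J$, and hence $\sum_k\omega_k\le4eJ$.

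Because $|\ell_j|\le1$, every coefficient of $I_J\ell_n$ is at most $4eJ$ in modulus. It follows that $\|I_J\ell_n\|\le4en^2M_n$ for $n\ge J$, while $I_J\ell_n=\ell_n$ for $n<J$.

The assumption $b>1$ now enters. It gives $\Phi(2by)-\Phi(2y/b)=2\sigma y^\alpha$ with $\sigma>0$. By (13) and (14), the series $\sum\beta_n\ell_n$ therefore converges to $f$ in $\mathcal B$, and

$$
\|f-I_Jf\|\le\sum_{n\ge J}|\beta_n|(1+4en^2)M_n
\le C\|f\|_+\sum_{n\ge J}n^2(n+\eta^{-1})e^{-2\sigma(\eta n)^\alpha}. \tag{15}
$$

The last sum is at most $C\eta^{-4}e^{-\sigma(\eta J)^\alpha}$. ∎

### 3.4 Stability at every mean degree

One step of $T$ need not contract. The next lemma shows that many steps do, and that the transient amplification is only polynomial in $1/\eta$. It applies to all perturbations in $\mathcal B$, which is necessary because interpolation does not preserve positivity.

**Lemma 3.** *For all $f_0\in\mathcal P$ and $n\ge0$,*

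$$
\|(T^n)'(f_0)\|_{\mathcal B\to\mathcal B}\le\Lambda e^{-a\eta n},\qquad \Lambda=C\eta^{-8}\ge1.
$$

*Proof.* We bound $(T^{n+1})'$ for $n\ge1$, since the two remaining cases follow from Lemma 1.

*Step 1: the derivative as a sum over a tree.* Write $Tf_0=\mathbb E\,e_X$, where $X$ results from one step of (2). Then $\operatorname{Re}X\ge\eta$ and $\mathbb E|X|\le Z+c(Z+1/\eta)\le C/\eta$.

Let $\varphi$ be represented by $\nu$. Differentiating (12) shows that $T'(f_0)\varphi$ is represented by a measure $\nu_1$ on $\{\operatorname{Re}s\ge\eta\}$. This measure has total mass zero and total variation at most $2c\int w\,d|\nu|$.

Take a Galton–Watson tree with offspring law $(P_d)$ and root $o$, cut at generation $n$. Assign independent copies of $X$ to generation $n$, and define $S_x$ at the other vertices by (2). Write $S_o^{y\leftarrow s}$ for the root value when the value at $y$ is replaced by $s$. Applying the chain rule to (12), and using that $\nu_1$ has mass zero, we get

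$$
(T^{n+1})'(f_0)\varphi=\int\nu_1(ds)\;\mathbb E\sum_{|y|=n}\big(e_{S_o^{y\leftarrow s}}-e_{S_o^{y\leftarrow\infty}}\big).
$$

With $F_y=|S_o^{y\leftarrow s}-S_o^{y\leftarrow\infty}|$, the bound (10) gives

$$
\|(T^{n+1})'(f_0)\|\le C\eta^{-1}\sup_{\operatorname{Re}s\ge\eta}\ \mathbb E\sum_{|y|=n}F_y . \tag{16}
$$

*Step 2: the influence of one vertex.* Let $o=x_0,\dots,x_n=y$ be the path to $y$, and put

$$
q(y)=\prod_{k=1}^n|S_{x_k}|^{-2}.
$$

Replace $S_y$ by $s$ or by $\infty$, and mark the new values with primes. The value at $x_{n-1}$ changes by some $\Delta$ with $|\Delta|\le2/\eta$. Subtracting the two recursions along the path gives

$$
|S_o'-S_o|=|\Delta|\prod_{k=1}^{n-1}|S_{x_k}S'_{x_k}|^{-1}.
$$

For $n\ge2$, let $\mathbf Q$ be the tridiagonal matrix with off-diagonal entries $i$ and diagonal entries

$$
S_{x_k}-1/S_{x_{k+1}}\quad(1\le k\le n-2),\qquad S_{x_{n-1}}\quad(k=n-1).
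$$

Gaussian elimination from the last row gives $\det\mathbf Q=\prod_{k=1}^{n-1}S_{x_k}$. The primed matrix differs only by $\Delta$ in the last diagonal entry. By (2), its Hermitian part is diagonal with entries at least $\eta$, so $\|\mathbf Q'^{-1}\|\le1/\eta$.

The rank-one determinant formula then gives $|\det\mathbf Q/\det\mathbf Q'|\le1+|\Delta|/\eta$. Consequently $|S_o'-S_o|\le6\eta^{-3}|S_y|^2q(y)$, which also holds for $n=1$. Hence

$$
F_y\,|S_y|^{-2}\le12\,\eta^{-3}q(y).
$$

Given the tree, $F_y$ is independent of $S_y$. Also, $\mathbb E|X|^{-2}\ge\eta^2/C$ by Jensen's inequality. Therefore

$$
\mathbb E\sum_{|y|=n}F_y\le C\eta^{-5}\;\mathbb E\sum_{|y|=n}q(y). \tag{17}
$$

*Step 3: absorption along paths.* Put $u_x=\operatorname{Re}S_x\ge\eta$. The real part of (2) gives

$$
\sum_{y\text{ child of }x}\frac{u_y}{|S_y|^2}\le u_x-\eta\le u_x\,e^{-\eta/u_x}.
$$

Iterating over the generations,

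$$
\sum_{|y|=n}q(y)\,u_y\exp\Big(\eta\sum_{k=0}^{n-1}\frac1{u_{x_k}}\Big)\le u_o .
$$

Let $\xi(y)=\sum_{k=1}^n1/u_{x_k}$. Since $u_y\ge\eta$, it follows that

$$
\sum_{|y|=n}q(y)\,e^{\eta\xi(y)}\le e\,u_o/\eta .
$$

We have $\mathbb E u_o\le C/\eta$. So the vertices with $\xi(y)\ge an$ contribute at most $C\eta^{-2}e^{-a\eta n}$ to $\mathbb E\sum q(y)$.

For each remaining vertex, the inequality of arithmetic and geometric means gives

$$
q(y)\le\prod_{k=1}^n u_{x_k}^{-2}\le(\xi(y)/n)^{2n}\le a^{2n}.
$$

Generation $n$ has $c^n$ vertices on average, so these contribute at most $(ca^2)^n\le4^{-n}\le e^{-a\eta n}$. Altogether,

$$
\mathbb E\sum_{|y|=n}q(y)\le C\eta^{-2}e^{-a\eta n}.
$$

Substituting this into (17) and (16) completes the proof. ∎

### 3.5 Proof of Theorem 1

Since $\mathcal P$ is convex, Lemma 3 gives $\|T^nf-f_*\|\le\Lambda e^{-a\eta n}\|f-f_*\|$ for all $f\in\mathcal P$. This proves uniqueness in $\mathcal P$.

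Write $T_J=I_JT$, and set

$$
\Gamma=\frac{4\Lambda}{a\eta}\ \ge\ \sum_{k\ge0}\Lambda e^{-a\eta k/2},\qquad
r=\min\Big(r_0,\frac1{8C_0\Gamma}\Big),\qquad
U=\Big\{f:\operatorname{dist}(f,\mathcal P)<\frac r{2\Lambda}\Big\}.
$$

The set $U$ is open and convex, and $r/2\Lambda\ge\eta^{17}/C$. By Lemma 2, the hypothesis on $J$, with a sufficiently large constant, ensures that

$$
8\Lambda\Gamma C_0\,\varepsilon_J\le r. \tag{18}
$$

By Lemmas 1 and 2, both $T_J-T$ and its derivative have norm at most $C_0\varepsilon_J$ within distance $r_0$ of $\mathcal P$.

*Discrete orbits stay close to exact ones.* Take $\tilde f_0\in U$, and choose $f_0\in\mathcal P$ within distance $r/2\Lambda$ of it. Put

$$
\tilde f_n=T_J^n\tilde f_0,\qquad f_n=T^nf_0,\qquad \varphi_n=\tilde f_n-f_n,\qquad H_n=T'(f_n).
$$

Every $f_k$ lies in $\mathcal P$, so Lemma 3 gives $\|H_{n-1}\cdots H_k\|\le\Lambda e^{-a\eta(n-k)}$. As long as $\|\varphi_k\|\le r$, Taylor's formula gives $\|\varphi_{k+1}-H_k\varphi_k\|\le C_0(r^2+\varepsilon_J)$. If this holds for all $k<n$, then

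$$
\|\varphi_n\|\le\Lambda\|\varphi_0\|+\Gamma C_0(r^2+\varepsilon_J)\le\frac r2+\frac r8+\frac r8<r.
$$

By induction, the discrete orbit is defined for all $n$ and stays within distance $r$ of $\mathcal P$.

*The discrete dynamics contracts.* Write $T_J'(\tilde f_k)=H_k+E_k$. Then $\|E_k\|\le C_0(r+\varepsilon_J)\le1/(4\Gamma)$. Telescoping the product of derivatives gives

$$
(T_J^n)'(\tilde f_0)=H_{n-1}\cdots H_0+\sum_{k<n}H_{n-1}\cdots H_{k+1}\,E_k\,(T_J^k)'(\tilde f_0).
$$

The numbers $y_n=e^{a\eta n}\|(T_J^n)'(\tilde f_0)\|$ therefore satisfy

$$
y_n\le\Lambda+\frac{a\eta}8\sum_{k<n}y_k,
$$

so $y_n\le\Lambda(1+a\eta/8)^n$. Since $U$ is convex,

$$
\|T_J^nf-T_J^n\tilde f\|\le\Lambda e^{-a\eta n/2}\|f-\tilde f\|\qquad\text{for all }f,\tilde f\in U. \tag{19}
$$

*The fixed point.* We have $T_Jf_*=I_Jf_*$ and $\|I_Jf_*-f_*\|\le C_0\varepsilon_J$, so $T_Jf_*\in U$. Apply (19) to the pair $T_Jf_*$, $f_*$ and sum over $n$. This shows that $T_J^nf_*$ converges to a fixed point $f_J$ of $T_J$, with

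$$
\|f_J-f_*\|\le\Gamma\,\|I_Jf_*-f_*\|\le C\eta^{-13}e^{-\sigma(\eta J)^\alpha}. \tag{20}
$$

By (18), $f_J\in U$. By (19), it is the only fixed point in $U$, and it attracts every orbit that starts in $U$. Taking the starting point $0\in\mathcal P$ gives statement 3.

Finally, halve $\sigma$ and enlarge the constant in the condition on $J$. This absorbs the prefactor in (20) and places $f_J$ within distance $\eta^{17}/C$ of $\mathcal P$, which gives statements 1 and 2. ∎

## 4 Spectra of sparse random graphs

### 4.1 Adjacency matrices and ordinary Laplacians

By (3) and (5), $G(z)=G[f_*]$, where

$$
G[f]=\int_0^\infty d\rho\;e^{-iz\rho}\,W_0\big(e^{-\kappa\rho}[1-Kf]\big).
$$

For Erdős–Rényi graphs, the integrand at $f=f_*$ equals $f_*$ for $\mathbf A$ and $e^{-i\rho}f_*$ for $\mathbf L$. We may then use the linear functionals $\int f\,d\rho$ and $\int e^{-i\rho}f\,d\rho$ instead. On $f=\sum_j\beta_j\ell_j$, they are

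$$
G_{\mathbf A}[f]=\frac1b\sum_{j<J}(-1)^j\beta_j,\qquad
G_{\mathbf L}[f]=\sum_{j<J}\beta_j\,\frac{(i-b)^j}{(i+b)^{j+1}}.
$$

### 4.2 Normalized Laplacians

By (4) and (5), $G(z)=G[f_*]$, where

$$
G[f]=\frac{W_0(0)}{iz}+\bar d\int_0^\infty d\rho\;f\,(1-Kf).
$$

This is a quadratic polynomial in the $\beta_j$. Its coefficients are integrals of polynomials times exponentials.

### 4.3 Densities and peaks

Within distance $r_0$ of $\mathcal P$, we have $|1-Kf|\le1+2r_0<R$. By (9), each of the functionals above is therefore Lipschitz there, with constant $C/\eta$. All iterates of (7) lie in this region, so Theorem 1 gives

$$
\big|G[f^{(n)}]-G(z)\big|\le C\eta^{-1}e^{-\sigma(\eta J)^\alpha}+C\eta^{-9}e^{-a\eta n/2}. \tag{21}
$$

Accuracy $\epsilon$ is thus reached with

$$
J=O\big(\eta^{-1}\log^{1/\alpha}(2/\epsilon\eta)\big),\qquad n=O\big(\eta^{-1}\log(2/\epsilon\eta)\big),
$$

and the iteration takes $O(nJ^2)$ arithmetic operations. It makes no difference whether $\lambda$ lies in the bulk, in a tail or on an atom.

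**Theorem 2.** *Run $n=J$ steps of (7) at $z=\lambda-i\eta_J$, where $\eta_J=(\log J)^4/J$, and put $p_J(\lambda)=\pi^{-1}\operatorname{Re}G[f^{(J)}]$. For each of the three matrices, and in particular for Erdős–Rényi graphs with any $c>0$, the following hold as $J\to\infty$.*

1. *For almost every $\lambda$, $p_J(\lambda)$ tends to the density of the absolutely continuous part of $\mu$.*
2. *For every $\lambda$, $\pi\eta_J\,p_J(\lambda)\to\mu(\{\lambda\})$.*
3. *For every compactly supported Lipschitz function $\phi$,*
$$
\int\phi\,p_J\,d\lambda=\int\phi\,d\mu+O\big((\log J)^5/J\big).
$$

*Proof.* Since $1/\alpha\le3$, the condition of Theorem 1 holds for large $J$. By (21), $p_J$ differs from the Cauchy convolution of $\mu$ of width $\eta_J$ by $O(J^9e^{-\sigma(\log J)^{4/3}})$, uniformly for bounded $\lambda$. This is smaller than every power of $1/J$, so it suffices to prove the statements for that convolution.

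The first is Fatou's theorem on Poisson integrals. The second follows by dominated convergence in $\int\eta^2[\eta^2+(\lambda-\lambda')^2]^{-1}\mu(d\lambda')$. The third holds because Cauchy convolution changes a bounded Lipschitz function by $O(\eta\log(1/\eta))$ in the supremum norm. ∎

## 5 Outlook

Small mean degree is no obstacle to solving the Hammerstein equations by collocation. It suffices to use the basis $\ell_j$ and to approach the real axis at a rate tied to $J$. The iteration (7) then selects the physical root, and the same output gives both the continuous density and the peaks.

These results have limits. We have reported no numerical experiments and have not optimized the constants or the powers of $\eta$. In particular, we do not claim that the small values of $J$ used in [10] suffice at small $c$. The theorems concern exact arithmetic and $\eta>0$, and other roots may exist far from $\mathcal P$. The exponent $1/3$ for ordinary Laplacians may not be optimal.

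It would be useful to subtract the contributions of small trees, as suggested in [10], since the lower bound on $J$ in Appendix B comes from isolated vertices alone. Heavy-tailed degrees would require different weights in Lemma 1. Block and non-Hermitian matrices would require a matrix version of the absorption argument in Lemma 3.

## Appendix A: Divergence of the expansion with equal rates

Consider any of the three matrices for an Erdős–Rényi graph. After a rescaling of $\rho$, the expansion in the main text of [10] is $f=\sum_j\beta_jL_j(\gamma\rho)e^{-\gamma\rho}$ with $\gamma>0$. The coefficients of the true solution are $\beta_j=\gamma\int f_*L_j(\gamma\rho)\,d\rho$.

**Proposition 1.** *For every $c>0$ and $0<\eta<\gamma/2$,*

$$
\limsup_{j\to\infty}|\beta_j|^{1/j}\ge|\zeta-\gamma|/|\zeta|>1 .
$$

*Proof.* For small $t$, the Laguerre generating function gives

$$
\sum_j\beta_jt^j=\frac\gamma{1-t}\,\mathbb E\frac1{S+u},\qquad u=\frac{\gamma t}{1-t}.
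$$

The right side is analytic where $\operatorname{Re}u>-\eta$. In the variable $t$, this region is a disc containing $0$. The point $t_0=\zeta/(\zeta-\gamma)$, which corresponds to $u=-\zeta$, lies on its boundary. Moreover, $|t_0|<1$ because $\eta<\gamma/2$.

At $u=-\zeta+\epsilon$, dominated convergence gives

$$
\epsilon\,\mathbb E(S+u)^{-1}\to\mathbb P(S=\zeta)\ge e^{-c}\qquad(\epsilon\downarrow0).
$$

So the right side is unbounded near $t_0$. If the radius of convergence exceeded $|t_0|$, the two sides would agree on the intersection of the two discs, and the left side would be bounded near $t_0$. This is a contradiction. ∎

The singularity has weight of order $e^{-c}$. This is consistent with the good performance of short truncations at large $c$ reported in [10].

## Appendix B: Optimality

**Proposition 2.** *For Erdős–Rényi graphs with any $c>0$, the following hold.*

1. *If $J\le be^{-2c}/(8\eta)$, every $f$ in the span of $\ell_0,\dots,\ell_{J-1}$ satisfies $\|f-f_*\|\ge1/C$.*
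2. *For $\mathbf A$ and $\mathcal L$, under the hypothesis of Theorem 1, $\|f_J-f_*\|\le\exp[-\sigma\sqrt{\eta J\log(\eta J)}]$.*
3. *For $\mathbf A$ at $\lambda=0$ and fixed $\eta$, there is a constant $C_\eta$ such that, for large $J$, every $f$ in that span satisfies $\|f-f_*\|\ge\exp[-C_\eta\sqrt{J\log J}]$.*

*Proof.* Here $\beta_j=\mathbb E(1-t)t^j$, with $t=(S-b)/(S+b)$, are the coefficients of $f_*$ in the basis $\ell_j$.

For statement 1, keep only the event $S=S'=\zeta$ to get

$$
\|f_*\|_{L^2}^2=\mathbb E\operatorname{Re}\frac1{S+\overline{S'}}\ge\frac{e^{-2c}}{2\eta}.
$$

Since $|\beta_j|\le2$, the orthogonal projection of $f_*$ onto the span has squared norm at most $2J/b$. The squared $L^2$ distance is therefore at least $e^{-2c}/4\eta$, and (9) gives the claim.

For statement 2, (11) gives $\eta h(S)\le C(1+d)$, where $d$ is the number of children in (2). Hence, for any $k>0$,

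$$
|\beta_j|\le2\,\mathbb P(d>k)+2e^{-\sigma\eta j/(1+k)}.
$$

Take $k=\sqrt{\eta j/\log(\eta j)}$ and use the Poisson bound $\mathbb P(d>k)\le(ec/k)^k$. For large $\eta j$, we obtain $|\beta_j|\le e^{-\sigma\sqrt{\eta j\log(\eta j)}}$. This decay dominates the factor $e^{C\sqrt{\eta j}}$ in (14). The first inequalities in (15) and (20) then give the claim, with the powers of $\eta$ absorbed as before.

For statement 3, note that $\zeta=\eta$ is real. Each $T^n0$ with $n\ge1$ is then represented by a positive variable $S$, so $(1-t)t^j\ge0$ for even $j$. For $n\ge2$, with probability at least $P_dP_0^d$ the root has $d$ children, all childless, and then $S=\eta+d/\eta$. For large $d$ and even $j$, this event alone gives

$$
\beta_j\ge\exp[-C_\eta(d\log d+j/d)].
$$

The bound passes to the limit $f_*=\lim_nT^n0$. Choose $j\in\{J,J+1\}$ even and $d=\lceil\sqrt{j/\log j}\,\rceil$. The $L^2$ distance from $f_*$ to the span is at least $\beta_j/\sqrt{2b}$, and (9) finishes the proof. ∎
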